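# The Symmetric Simple Exclusion Process with an Arbitrary Open Region

Claude

*Autonomous unpublished manuscript*

## I. Introduction

In [16] Tracy and Widom studied the exclusion process on the half-line whose end site is joined to a reservoir, which fills the site at rate $\alpha$ and empties it at rate $\beta$. For symmetric jumps (SSEP) the equations for the correlations close, and from them they found the asymptotics of the mean of $\Delta N(t)$, the net number of particles that have entered. The equations also close for a reservoir joined to one site of $\mathbb Z^d$. Krapivsky [12] found that for $d\ge3$ the number of particles then grows linearly, and stationary measures carrying such a current have been studied by duality [7, 14]. See [3] for recent work on point contacts, and [8, 9] for the asymmetric process on the half-line.

These results depend on the special form of the rates. If the reservoir looks at neighboring sites, or creates particles in pairs, there is in general no duality, no reversibility and no monotonicity. For such boundary dynamics on an interval, Erignoux, Landim and Xu [6] and Erignoux [5] found the density profile under additional hypotheses, such as closure of the equations or weak dependence on the configuration. Jung [11] studied the conservative case in which finitely many jump rates of a transient exclusion process are changed.

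Here we take SSEP on $\mathbb Z^d$, $d\ge3$, and let particles be created, destroyed and moved in a finite region by an arbitrary rule. We prove that the ergodic theorem of Liggett and Spitzer for SSEP [13, Ch. VIII] survives. For each density $0<\rho<1$ at infinity there is exactly one stationary measure, and every initial distribution with that density converges to it. So every such source has a well-defined current, which depends only on $\rho$.

This is not evident. A rule that injects when the region is mostly full and ejects when it is mostly empty might be held in either mode by its own past emissions. In three dimensions those emissions return at a rate of order $t^{-1/2}$, which is not even square integrable. For general chains with infinite memory this is the borderline. Uniqueness is known when the memory is $o(t^{-1/2})$ [10], and it can fail when the memory is in every $\ell^{2+\varepsilon}$ [2].

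The proof has three steps. First, returning particles are hidden among fresh ones, so that the past acts only through the net number injected. Second, two copies with nearly equal currents can be coupled. Here we use the block coupling and renewal idea of Berbee [1] and Johansson, Öberg and Pollicott [10]. Third, a spell of the largest possible current lasts for time $T$ with probability at least of order $T^{-1/2}$. A stationary state with a smaller current cannot accommodate this.

The argument gives no rate of convergence, and it does not cover $d\le2$. The densities $0$ and $1$ are covered when all rates are positive. The standard estimates we use are collected in the Appendix.

## II. Statement of results

Let $d\ge3$, and let $W\subset\mathbb Z^d$ be a finite set containing $0$. A configuration is an $\eta\in\{0,1\}^{\mathbb Z^d}$. Along each nearest-neighbor edge not contained in $W$, the two occupation numbers are exchanged at rate $1/2d$. The configuration in $W$ jumps from $\xi$ to $\xi'$ at rate $c(\xi,\xi')\ge0$. We assume only that no edge is blocked:
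$$c(\xi,\xi')>0\quad\text{if }\xi'\ne\xi\text{ comes from }\xi\text{ by an exchange along an edge of }W.\tag{1}$$
Rates that depend on a finite neighborhood of $W$ are included by enlarging $W$.

Let $p_t(x)$ be the kernel of the rate one simple random walk, let $p_tf=p_t*f$, and let $G=\int_0^\infty p_t\,dt$. A distribution has *density* $\rho$ if $p_t\eta(0)\to\rho$ in probability as $t\to\infty$. We call $\rho$ *admissible* if $0<\rho<1$, or if $\rho\in\{0,1\}$ and $c(\xi,\xi')>0$ for all $\xi\neq\xi'$.

**Theorem 1.** For each admissible $\rho$ there is exactly one stationary measure $\mu_\rho$ with density $\rho$. The distribution of $\eta_t$ converges weakly to $\mu_\rho$ if and only if the initial distribution has density $\rho$.

**Corollary 1.1.** Every extremal stationary measure has a density. The $\mu_\rho$ are extremal and depend continuously on $\rho$. In particular, if all rates are positive, the extremal stationary measures are exactly the $\mu_\rho$, $0\le\rho\le1$.

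Write $|\xi|$ for the number of particles in $\xi$, and define the current
$$J(\rho)=\int\sum_{\xi'}c(\eta_W,\xi')\,(|\xi'|-|\eta_W|)\,d\mu_\rho(\eta).$$

**Corollary 1.2.** For any initial distribution with admissible density $\rho$,
$$\Delta N(t)/t\to J(\rho)\quad\text{in }L^2\text{ as }t\to\infty.$$
The stationary profile is
$$\mu_\rho(\eta(x)=1)=\rho+J(\rho)\,G(x)+O(|x|^{1-d}).$$

**Remark 1.1.** For $W=\{0\}$ with rates $\alpha,\beta$ the error term is absent, and
$$J(\rho)=\frac{\alpha-(\alpha+\beta)\rho}{1+(\alpha+\beta)G(0)}.$$
This is the analogue of the formulas in [12, 16].

## III. Proofs of the results

Fix an admissible $\rho$. The constants implied by $\lesssim$ depend only on $d,W,c,\rho$. We write $B_r$ for the ball of radius $r$ about $0$, and $\langle x\rangle=1+|x|$. "Dyadic" means a power of $2$. The facts (A1)–(A4) are in the Appendix.

### A. Labels

Choose $c_0\in(0,1/2d]$ smaller than all the rates in (1). Put a label on each site. Labels are *swapped* along edges at Poisson times, at rate $c_0$ for edges in $W$ and $1/2d$ for the others. Each label performs a symmetric random walk, with kernel $q_t(x,y)$, and carries its occupation number, which we call its value. Let $g(x)$ be the probability that a label starting at $x$ ever visits $W$.

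What remains of the rates $c$ is realized by *updates*. At the times of a Poisson process of rate $\lambda$, the values in $W$ are changed according to a stochastic matrix $K$. We take $\lambda$ so large that $K$ has positive diagonal.

Write $K=HK'$, where $H$ replaces each value in $W$, independently with probability $\omega$, by a fair coin toss. If $0<\rho<1$ we take $\omega=0$. Otherwise $K$ has positive entries, and we take $\omega>0$ so small that $K'=H^{-1}K$ does too. In both cases
$$\hat\rho=(1-\omega)\rho+\omega/2\in(0,1).$$
At an update the labels in $W$ are *read*. Their *readings* are their values after $H$ and before $K'$. The *trace* is the list of update times and readings.

We shall leave values undecided until they are needed. A *state* is a $\zeta\in\{0,1,*\}^{\mathbb Z^d}$. It is moved by the swaps. At an update each $*$ in $W$ is first replaced by an independent Bernoulli$(\rho)$ value, and then $K$ is applied. This defines a Feller process. To *fill* a state is to replace every $*$ in this way. Filling and then running $\eta$ gives the same distribution as running $\zeta$ and then filling.

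Let $O=\{x:\zeta(x)\ne*\}$, and call the labels there *old*. Set $\varphi=\zeta-\rho$ on $O$ and $\varphi=0$ elsewhere. Following a label backward shows that
$$P(x\in O_u)\le g(x)+q_u1_{O_0}(x).\tag{2}$$

The drift of $\varphi(y)$ is that of the heat equation, plus a function $j_y$ of $\zeta_W$ when $y\in W$. Hence
$$\varphi_\sigma=p_\sigma\varphi_0+\sum_{y\in W}\int_0^\sigma p_{\sigma-u}(\cdot-y)\,j_y(\zeta_u)\,du+Z_\sigma,\tag{3}$$
where $Z_\sigma$ is the integral of $p_{\sigma-u}$ against the compensated jumps of $\varphi$. A swap changes $\varphi$ only if it moves an old label. So, with $v=\tau+\sigma-u$,
$$E\,(p_\tau Z_\sigma(x))^2\lesssim\int_0^\sigma\Big[\sum_zP(z\in O_u)\,|\nabla p_v(x-z)|^2+\sum_{y\in W}p_v(x-y)^2\Big]du.\tag{4}$$

Put $j=\sum_yj_y$ and
$$N(t)=\int_0^tj(\zeta_u)\,du.$$
This can be recovered approximately from the trace. Define $\tilde\jmath$ by $H\tilde\jmath(\xi)=\sum_{\xi'}K(\xi,\xi')(|\xi'|-|\xi|)$, and let $\tilde N(t)$ be the sum of $\tilde\jmath$ over the readings at the updates up to time $t$. Then
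$$\tilde N-N\text{ is a martingale with variance }O(t).\tag{5}$$

Let $\mathcal I$ be the set of stationary distributions $\nu$ of $\zeta$ with $\nu(x\in O)\le g(x)$ for all $x$. It is compact and convex. It is nonempty, by (2), since we may average the process started from $\zeta\equiv*$. The ergodic components of any $\nu\in\mathcal I$ belong to $\mathcal I$. Indeed, by (2), the mean amount by which they exceed the bound at $x$ is at most $q_ug(x)$, which tends to $0$ as $u\to\infty$. Define
$$J^*=\max_{\nu\in\mathcal I}\nu(j),$$
and let $\nu^*$ be an ergodic maximizer.

Call a state *$(C,T)$-sparse* if $|O\cap B_r|\le Cr^2$ for all $r\ge\sqrt T$.

**Lemma 1.** There are constants $C_1$ and $C_2\ge4C_1$ such that:

(a) The set of sites whose labels have visited $W$ in the past satisfies the $(C_1,T)$ bound, except with probability $O(e^{-T})$. So does $O$ under any $\nu\in\mathcal I$.

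(b) If $\zeta_0$ is $(4C_1,T)$-sparse and $u\ge T$, then $\zeta_u$ is $(C_2,u/2)$-sparse except with probability $O(e^{-u/2})$.

**Proof:** If a random set $D$ satisfies $P(A\subset D)\le\prod_{x\in A}f(x)$ for all finite $A$, then $E\,2^{|D\cap B_r|}\le\exp\sum_{B_r}f$. By (A3) this applies with $f=g$ to the labels that have visited $W$, and with $f=q_u1_{O_0}$ to the labels that started in $O_0$. For the radii in question $\sum_{B_r}f\lesssim r^2$. Use Markov's inequality and sum over dyadic $r$. Under $\nu\in\mathcal I$ every old label has visited $W$, because $q_ug\to0$. ∎

From now on *$T$-sparse* means $(C_2,T)$-sparse. If $\zeta_0$ is $T$-sparse and $u\le T$, then (2) and (A1) give
$$q_u1_{O_0}(x)\lesssim u^{-d/2}(T+|x|^2),\qquad E|O_u\cap B_r|\lesssim r^2.\tag{6}$$
The second bound holds for $r\ge\sqrt T/2$, and for all $r\ge1$ if $u\ge T/4$.

Call a state *$(\delta,T)$-stable* if, starting from it,
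$$P\Big(\sup_{t\le T}|N(t)-J^*t|<\delta T\Big)>1-\delta.$$
This probability is a continuous function of the state, since almost surely only finitely many labels visit $W$ by time $T$.

**Lemma 2.** Given $\delta>0$ there is an $n$ such that $f(u)=(N(u+n)-N(u))/n-J^*$ satisfies
$$E\int_0^Tf^+(u)\,du\le\delta T$$
for all large $T$ and all $T$-sparse initial states. If $\nu(j)=J^*$ for every $\nu\in\mathcal I$, then for large $T$ all $T$-sparse states are $(\delta,T)$-stable.

**Proof:** The functions $\nu\mapsto E_\nu(N(n)/n-J^*)^+$ are continuous. On $\mathcal I$ they decrease along dyadic $n$, by subadditivity, and they tend to $0$ by the ergodic theorem. By Dini's theorem they are less than $\delta/2$ on $\mathcal I$ for some $n$.

Now average the distribution of $\zeta_u$ over $u\le T$, starting from a $T$-sparse state. By (2) and (6), all limit points as $T\to\infty$ lie in $\mathcal I$. This gives the first statement.

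Under the extra hypothesis the same argument applies to $|f|$, with $\delta^2/4$ in place of $\delta$. Since $\sup_{t\le T}|N(t)-J^*t|\le\int_0^T|f|+O(n)$, the second statement follows. ∎

### B. The cloud of old labels

Set $a=1/(20d)$ and $\gamma=a/4$. With a time $t$ we associate
$$\tau=t^{2/5},\qquad s=t^{1-a},\qquad w_t(y)=t^{1-d/2}e^{-|y|/(2\sqrt t)}.$$

Let $\zeta_0$ be $T$-sparse and let $T/2\le\sigma\le T$. Denote the first two terms in (3) by $\Gamma_0$ and $\Gamma_1$, and their sum by $\Gamma$. Let $\psi$ be $\Gamma$ truncated at $\pm\frac12\min(\hat\rho,1-\hat\rho)$. Define
$$V_t=\sum_{x,y}w_t(y)\,q_{s-\tau}(y,x)\,\big(p_\tau\varphi_\sigma(x)-\psi(y)\big)^2.$$
Given a dyadic $t_0$, we call $\sigma$ *regular* if
$$|O_\sigma\cap B_r|\le r^{2+\gamma}\ \ (r\ge t_0^{1/5}),\qquad V_t\le t^{-a/4}\ \ (t\text{ dyadic},\ t_0\le t\le64T).\tag{7}$$
Given $\Delta>0$ and $C_0\ge1$, we call $\sigma$ *steady* if
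$$|N(\sigma)-N(\sigma-v)-J^*v|\le\Delta v+C_0\qquad(0\le v\le\sigma).$$

**Lemma 3.** The probability that $\sigma$ is not regular tends to $0$ as $t_0\to\infty$, uniformly in $T,\sigma,\zeta_0$. If $\sigma$ is steady, then
$$|\Gamma(x)-J^*G(x)|\lesssim\Delta\langle x\rangle^{2-d}+C_0\langle x\rangle^{1-d}+T^{-d/2}(T+|x|^2).\tag{8}$$

**Proof:** By sparseness, (A1) and the boundedness of the $j_y$,
$$|\Gamma_0|+T^{1/2}|\nabla\Gamma_0|\lesssim T^{-d/2}(T+|x|^2),\qquad|\Gamma_1|+\langle x\rangle|\nabla\Gamma_1|\lesssim\langle x\rangle^{2-d}.\tag{9}$$
In particular, for $t\le64T$,
$$\sum_yw_t(y)\,\Gamma(y)^4\lesssim t^{-1/2}.\tag{10}$$

We show that $EV_t\lesssim t^{-a/2}$. The first statement then follows from this, (6) and Markov's inequality, summed over dyadic $t$ and $r$. Write
$$p_\tau\varphi_\sigma(x)-\psi(y)=p_\tau Z_\sigma(x)+\big(p_\tau\Gamma(x)-\Gamma(y)\big)+\big(\Gamma(y)-\psi(y)\big).$$

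The third term contributes $O(t^{-1/2})$, by (10).

For the second, (9) gives
$$\sum_yw_t(y)\big(\Gamma(y+z)-\Gamma(y)\big)^2\lesssim t^{-1/2}|z|+t\,|z|^2\,T^{-d-1}(T+|z|^2)^2.$$
By Jensen's inequality and (A1), this is to be averaged over displacements $z$ with exponential tails on the scale $\sqrt s$. The result is $O(t^{-a/2})$.

For the first we use $q_{s-\tau}w_t\lesssim w_t$ and (4). By (A1),
$$\sum_xw_t(x)|\nabla p_v(x-z)|^2\lesssim t^{1-d/2}\,v^{-d-1}\min(t,v)^{d/2}\,e^{-|z|/(4\sqrt{t+v})}.$$
Summing the exponential against $P(z\in O_u)$ gives $O(t+v)$. Here (6) applies because either $u\ge T/4$ or $v\ge T/4$. The last term in (4) contributes $O(t^{-1/2})$. So the total is
$$\lesssim t^{2-d/2}\int_\tau^\infty v^{-d/2-1}dv+t^{-1/2}\lesssim t^{-1/10}.$$

For (8), replacing $p(x-y)$ by $p(x)$ in $\Gamma_1$ costs $O(\langle x\rangle^{1-d})$. After this, integration by parts gives
$$\Gamma_1(x)-J^*G(x)=-\int_0^\infty\partial_vp_v(x)\,\big[N(\sigma)-N((\sigma-v)^+)-J^*v\big]\,dv.$$
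The bracket is at most $\Delta v+C_0$ in absolute value for $v\le\sigma$, and is $O(v)$ afterwards. Now use (A1) and (9). ∎

### C. Hiding the old labels

In this part time is counted from a regular time $\sigma$. Thus $\varphi$ and $\psi$ are fixed and satisfy (7), and "read" means read after the new time $0$. We take $t_0$ large and condition on there being no update in $[0,t_0]$. This does not affect the swaps. A quantity is *negligible* if it is $O(t^{-n})$ for every $n$.

Call a swap at time $u$ *hidden* if its edge is not contained in the ball of radius $u^{1/2+a}$. The *environment* consists of:

- the swaps that are not hidden;
- the update times;
- the auxiliary variables used to apply $K'$, and to apply $H$ to labels that have been read before.

The first reading of a label uses instead variables attached to that label. So, given all swaps and update times, the first readings are independent. That of a label which started at $z$ has mean $\hat\rho+(1-\omega)\varphi(z)$.

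For dyadic $t\ge t_0$ let $F_t$ be the following event. For each dyadic $t'\in[t_0,t]$, every label read by time $2t'$ stays in the ball of radius $t'^{\,1/2+a/4}$ during $[t'^{\,1-a},2t']$. By (A2), $P(F_{t/2}\setminus F_t)$ is negligible. (We take $F_{t_0/2}$ to be the whole space.)

Since $(1-a)(1/2+a)>1/2+a/4$, these pieces of path meet no hidden swaps. Following the labels forward and backward from the updates, we see that $F_t$ is determined by the environment up to time $2t$. On $F_t$ this environment also determines which readings are first readings, where each label goes after it is read, and the positions $Y_i$ at time $s$ of the labels first read in $(t,2t]$. In particular, the environment and the first readings determine the trace.

On $F_t$, let $\Pi_t$ be the conditional distribution of the first readings in $(t,2t]$, given the environment up to $2t$ and the earlier first readings. Let $\Pi_t^*$ be the product distribution with means $\hat\rho+(1-\omega)\psi(Y_i)$. We write $\|\cdot\|$ for total variation distance.

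**Lemma 4.** For dyadic $t\in[t_0,64T]$,
$$E\big[\,\|\Pi_t-\Pi_t^*\|;\,F_t\big]\lesssim t^{-a/8}.$$

**Proof:** *Reduction to one label.* Let $m_i$ be the conditional mean of the $i$th of these readings, given the environment and all earlier first readings. The means in $\Pi^*_t$ are bounded away from $0$ and $1$. By Pinsker's inequality and the chain rule for relative entropy, it suffices to prove
$$E\Big[\sum_i\big(m_i-\hat\rho-(1-\omega)\psi(Y_i)\big)^2;F_t\Big]\lesssim t^{-a/4}.\tag{11}$$

Let $S$ be the set of positions at time $\tau$ of the labels that visit $W$ during $[\tau,2t]$. Let $S'\subset S$ correspond to those that visit it during $(t,2t]$. Both sets are independent of the swaps before $\tau$. Put $b=\tau^{1/2+a}$.

For $x\in S$ we *reveal* the environment, all swaps after $\tau$, and those swaps before $\tau$ whose edge meets $B_b$ or touches a label of $S\setminus\{x\}$. Read backward from time $\tau$, the set of revealed edges is predictable from the revealed swaps. So, given the revealed data, the other swaps are still Poisson. Let $X_v$ be the position at time $\tau-v$ of the label at $x$, and let
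$$\bar\varphi_x=E[\varphi(X_\tau)\mid\text{revealed data}].$$

Except with negligible probability, all labels read before $\tau$ stay in $B_b$ during $[0,\tau]$, and this event is determined by the revealed data. When it occurs, the revealed data give the starting point of every label read by time $2t$ other than the one at $x$. The first readings of those labels then carry no further information about $X$. So, by the conditional Jensen inequality, the left side of (11) is at most $E\sum_{x\in S'}(\bar\varphi_x-\psi(Y_x))^2$ plus a negligible term. Here $Y_x$ is the position of the label at time $s$.

By (A2), $E\sum_{x\in S'}(p_\tau\varphi(x)-\psi(Y_x))^2\lesssim V_t$. In view of (7), it remains to show
$$E\sum_{x\in S'}\big(\bar\varphi_x-p_\tau\varphi(x)\big)^2\lesssim t^{-a}.\tag{12}$$

*Splitting $\varphi$.* The difference in (12) is linear in $\varphi$. For the part of $\varphi$ on $\{|z|\le8b\}\cup\{|z|>t\}$, Jensen's inequality and $P(x\in S')\lesssim w_t(x)$ bound the left side by a constant times the sum of $w_t\varphi^2$ over that set. By (7) this is $\lesssim t^{-1/2}b^{2+\gamma}\le t^{-a}$.

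The rest is a sum of $O(\log t)$ pieces supported on annuli $r<|z|\le2r$, with $8b\le r\le t$. From now on $\varphi$ is such a piece, so that $\sum\varphi^2\lesssim r^{2+\gamma}$. It suffices to prove the bound $t^{\gamma-3a/2}$ for it. Put $h_v=q_v\varphi$. By (A1), for $v\le\tau$ the total mass of $|h_v|$ outside $r/2\le|z|\le4r$ is negligible. By (A2), so is $\sup|h_\tau-p_\tau\varphi|$.

*A variance formula.* Let $Q_v^x$ be the conditional distribution of $X_v$ given the revealed data. It evolves by a transposition at each revealed swap, and by the symmetric heat flow along the other edges. Hence its maximum does not increase with $v$. It vanishes on $S_v^x$, the set of positions at time $\tau-v$ of the labels of $S\setminus\{x\}$.

Given $S$, the sum $\sum_zQ_v^x(z)h_{\tau-v}(z)$ is a martingale in $v$, running from $h_\tau(x)$ to $\bar\varphi_x$. At a revealed swap on an edge $e$ it jumps by $-\nabla_eQ_v^x\,\nabla_eh_{\tau-v}$, where $\nabla_e$ is the difference across $e$. Its variance is the expected sum of the squares of these jumps. Since $E\sum_{x\in S}Q_v^x(z)\le1$, the edges outside the annulus $r/2\le|z|\le4r$ contribute negligibly. Thus, up to a negligible term, the left side of (12) is
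$$\lesssim\int_0^\tau\sum_{r/2\le|z|\le4r}\beta(v,z)\,|\nabla h_{\tau-v}(z)|^2\,dv,\qquad\beta(v,z)=E\sum_{x\in S}Q_v^x(z)^2\,1\{z\sim S_v^x\},\tag{13}$$
where $\sim$ denotes adjacency.

*The estimate of $\beta$.* Put $\ell=t^a$. We claim that
$$\beta(v,z)\lesssim r^{-2}\big(\ell^{-3/2}+\ell^d(1+v)^{-3/2}+\ell^d/b\big).\tag{14}$$
At negligible cost, we may suppose that the labels involved lie at time $\tau$ between radii $r/4$ and $5r$. By (A3), any $k$ given sites there belong to $S$ with probability $O(r^{-k})$.

Suppose first that $x$ is at distance more than $3\ell$ from $S\setminus\{x\}$. Except with negligible probability, no revealed edge comes within distance $\ell$ of $x$ while $v\le\ell$. Then the times $v\le\ell$ contribute negligibly. For $v\ge\ell$ we have $\max Q_v^x\le\max Q_\ell^x\lesssim\ell^{-3/2}$. Use this for one factor $Q_v^x(z)$. The other factor gives the probability that the label from $x$ is at $z$ and another label from $S$ is next to $z$. The swaps permute the sites, so summing over the two starting points gives $O(r^{-2})$. This is the first term in (14).

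Otherwise there is another $x'\in S$ within distance $3\ell$ of $x$. Bound one factor $Q_v^x(z)$ by $1$. If the label next to $z$ is the one from $x'$, then two labels that are adjacent at $v$ were within distance $3\ell$ at $0$. By (A4) this gives the second term. If it is a third label, then three sites belong to $S$, and we get $O(\ell^dr^{-3})$. This proves (14).

Finally, the spectral theorem gives
$$\int_0^\infty\sum_z|\nabla h_v|^2dv\lesssim\sum\varphi^2,\qquad\sum_z|\nabla h_v|^2\lesssim v^{-1}\sum\varphi^2.$$
In (13), use the second bound for the middle term of (14) when $v\le\tau/2$, and the first bound otherwise. We obtain
$$r^\gamma\big(\ell^{-3/2}+\ell^d/\tau+\ell^d/b\big)\lesssim t^{\gamma-3a/2},$$
as required. ∎

### D. The coupling

**Lemma 5.** Given $\varepsilon>0$ there are $\delta,\theta\in(0,1/2)$ with the following property. Let $T$ be large, let $U\in(\theta T/2,\theta T]$ be dyadic, and let $\zeta_0,\zeta_0'$ be $T$-sparse and $(\delta,T)$-stable. Then there is a coupling of the two processes, and a random $\sigma\in[T-U,T-U/2]\cup\{\infty\}$ with $P(\sigma<\infty)\ge1-\varepsilon$, such that:

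(a) If $\sigma<\infty$, the labels read during $(\sigma,T]$ have the same positions and values at time $T$ in both processes.

(b) $\sigma$ is determined by time $2T$, and after that each process is Markov with respect to the joint history.

(c) For each $\kappa>0$ there is an $M$ such that, for all large $T$, all such initial states and every set $\mathcal B$ of traces,
$$P(\sigma<\infty,\ \mathrm{tr}\in\mathcal B)\le M\,P(\sigma<\infty,\ \mathrm{tr}'\in\mathcal B)+\kappa.$$
Here $\mathrm{tr},\mathrm{tr}'$ are the two traces on $(\sigma,\sigma+32T]$, with time counted from $\sigma$.

**Proof:** The constants are chosen in this order: $\Delta$ and $\theta$, then $\delta$, then $C_0$, then $t_0$, and finally $T$. Call an integer in $[T-U,T-U/2]$ *good* if it is regular and steady for both processes.

*Attempts.* The processes run independently until the first good time, when an *attempt* begins. Count time from there, and give both processes the same environment. The attempt fails at time $t_0$ if there has been an update. Otherwise treat the blocks $(t,2t]$, for $t=t_0,2t_0,\dots,U/2$, in turn. First extend the environment to time $2t$. If $F_t$ does not hold, the attempt fails at $2t$. If it does, draw the first readings of the two processes from a maximal coupling of $\Pi_t$ and $\Pi_t'$. The attempt fails at $2t$ if they differ. It succeeds if it survives all the blocks.

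When an attempt ends, the remaining variables of each process up to that time are drawn from their conditional distribution given the environment and that process's own readings. At every step each process receives variables with the correct conditional distribution. So each has the correct law, and is Markov at the end of the attempt.

After a failure we wait for the next good time and try again. After a success the processes run independently. We let $\sigma$ be the starting time of the successful attempt, if there is one. Then (a) and (b) hold.

*One attempt.* Let $\pi_t$ be the probability, given the past, that the attempt has not failed by time $t$. Thus $\pi_{t_0}=e^{-\lambda t_0}$. The distance between the two product distributions in a block is $\lesssim D_t^{1/2}$, where
$$D_t=\sum(\psi-\psi')^2(y).$$
The sum is over the positions $y$ at time $s$ of the labels that visit $W$ during $(t,2t]$. By (8) and (A2) for the mean, and by (10) and (A3) for the variance,
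$$ED_t\lesssim\Delta^2+C_0^2\,t^{-1/2}+t/T,\qquad\operatorname{Var}D_t\lesssim t^{-1/2}\qquad(t\le64T).\tag{15}$$

On the event that the attempt has not failed, the distribution of the common data is dominated by their distribution under either process. So Lemma 4 and Chebyshev's inequality give, for $t_0$ large and $t<U$,
$$\pi_t-\pi_{2t}\le C(\Delta+\sqrt\theta)\,\pi_t+C't^{-a/8}\pi_{t_0},$$
where $C'$ does not depend on $t_0$. Put $\varepsilon_1=2C(\Delta+\sqrt\theta)$. Choose $\Delta$ and $\theta$ so that $\varepsilon_1$ is small compared with $\varepsilon$ and $1-\varepsilon_1\ge2^{-a/16}$. If $C't_0^{-a/8}\le\varepsilon_1/2$, induction on $t$ gives
$$\pi_{2t}\ge(1-\varepsilon_1)\pi_t,\qquad\pi_t\ge(t/t_0)^{-a/16}\pi_{t_0}.\tag{16}$$

In particular $\pi_t\le(U/t)^{1/2}\pi_U$. So for large $T$ the expected time lost to a failure of this attempt is at most
$$t_0+\sum_{t<U}2t\,\varepsilon_1\pi_t\lesssim\varepsilon_1U\,\pi_U.$$
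The sum of $\pi_U$ over all attempts has expectation $P(\sigma<\infty)\le1$. Therefore the expected total length of the failed attempts is $O(\varepsilon_1U)$.

*Good times.* Take $f$ and $n$ from Lemma 2. On the event in the definition of stability, $\int_0^Tf\ge-\delta T-O(n)$. Since $|f|=2f^+-f$, the expectation of $\int_0^T|f|$ on that event is $O(\delta T)$. Also
$$N(u)-N(u-v)-J^*v=\int_{u-v}^uf+O(n).$$
Take $C_0$ to be a large multiple of $n$. By the Hardy–Littlewood maximal inequality, the expected number of integers in our interval that are not steady is, on that event, $O(\delta T/\Delta)$.

Choose $\delta$ small compared with $\varepsilon\theta\Delta$, and then $t_0$ large in Lemma 3. Then with probability at least $1-\varepsilon/2$ there are at least $U/4$ good times. If $\sigma=\infty$, all of them are covered by failed attempts. Hence $P(\sigma=\infty)\le\varepsilon/2+O(\varepsilon_1)\le\varepsilon$.

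*Proof of (c).* Consider one attempt, and the further blocks needed to reach time $32T$. Their number depends only on $\theta$. On the event of success, replace the conditional distributions of the first readings in these blocks by the product distributions, for each process. Discard the event that some $F_t$ fails, or that some $D_t$ exceeds a large constant. By Lemma 4 and (15) this changes probabilities by $O(U^{-a/8}\pi_{t_0})$, which is $o(\pi_U)$ by (16).

The further environment has the same distribution for both processes. Given it, the likelihood ratio $L$ of the two product distributions has second moment at most $\exp(C\sum D_t)\le C''$. Since $L\le M+L^2/M$, the contribution of this attempt to the left side of (c) is at most $M$ times its contribution to the right side, plus $(C''/M+o(1))\pi_U$. Take $M=2C''/\kappa$ and sum over the attempts. ∎

### E. There is only one current

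**Lemma 6.** $\nu(j)=J^*$ for every $\nu\in\mathcal I$.

**Proof:** Otherwise there is an ergodic $\nu\in\mathcal I$ with $J=\nu(j)<J^*$. Take $\delta\le\min(1/10,(J^*-J)/8)$, small enough for Lemma 5 with $\varepsilon=1/10$. We say $T$-stable for $(\delta,T)$-stable.

*Stability propagates.* We claim that for large $T$, starting from any $T$-sparse and $T$-stable state, with probability at least $1/3$
$$\sup_{t\le16T}|N(t)-J^*t|\le2\delta T\quad\text{and}\quad\zeta_{16T}\text{ is }16T\text{-stable}.\tag{17}$$

Let $\zeta_0'$ have distribution $\nu^*$. With probability tending to one it is $T$-sparse and $T$-stable, and we then apply Lemma 5. Otherwise we set $\sigma=\infty$. Let $\mathcal E$ be the event that $\sigma<\infty$ and
$$\sup_{t\le32T}|N(\sigma+t)-N(\sigma)-J^*t|>\delta T.$$
By the ergodic theorem and (5), $\sup_{t\le33T}|\tilde N'(t)-J^*t|=o(T)$ in probability. Since $\tilde N$ is a function of the trace, Lemma 5(c) and (5) show that $P(\mathcal E)\to0$, uniformly in $\zeta_0$.

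If $\sigma<\infty$ and $\zeta_{16T}$ is not $16T$-stable, then $\mathcal E$ has conditional probability at least $\delta$. So this situation has probability at most $P(\mathcal E)/\delta$. Finally, stability controls $N$ on $[0,\sigma]$ except with probability $\delta$. Thus (17) has probability at least $1-\varepsilon-\delta-o(1)$, which proves the claim.

*Stable states occur under $\nu$.* Fix a large $T_0$. Let $\mathcal A$ be the set of states that are $T_0$-stable and $(4C_1,T_0)$-sparse. We show that $\nu(\mathcal A)>0$.

Sampling from $\nu^*$ provides a state $\zeta^*$ that is $T_0$-stable and $(C_1,T_0)$-sparse. By continuity, every state that agrees with $\zeta^*$ on a large enough ball $B_R$ is $T_0$-stable. For $R$ large, $\nu$ gives positive mass to the $(C_1,R^2)$-sparse states. Start from one of these and take $R'\gg R$. The following has positive probability in unit time.

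Undecided labels are brought to $W$ and updated, until enough old labels of each value have been made to copy $\zeta^*$ on $B_R$. This is possible because $0<\hat\rho<1$ and $K'$ has positive diagonal. The labels in $B_{R'}$ are then permuted so that the state agrees with $\zeta^*$ on $B_R$, the original old labels of $B_{R'}\setminus B_R$ are where they started, and the $O(R^2)$ surplus old labels are outside $B_{R'/2}$. No label crosses the boundary of $B_{R'}$, and no label outside it reduces its distance from $0$ by more than a tenth.

The resulting state is in $\mathcal A$. By stationarity, $\nu(\mathcal A)>0$.

*Long spells.* Start from a state in $\mathcal A$. Put $T_k=16^kT_0$, $u_0=0$ and $u_{k+1}=u_k+16T_k$, so that $T_k\le u_k\le2T_k$ for $k\ge1$. Let $P_k$ be the probability that for every $i<k$, (17) holds from time $u_i$ with $T=T_i$, and $\zeta_{u_{i+1}}$ is $T_{i+1}$-sparse. By the claim and Lemma 1(b),
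$$P_{k+1}\ge P_k/3-O(e^{-T_{k+1}/2}).$$
So $P_k\ge4^{-k}$ if $T_0$ is large. On the event defining $P_k$, adding the errors in (17) gives
$$N(t)\ge(J^*-3\delta)\,t-3\delta T_0\qquad(0\le t\le u_k).$$

*The contradiction.* Run the stationary process with distribution $\nu$ for all real times, and put $\bar J=(J+J^*)/2$. Almost surely $N(t)/t\to J$ as $t\to-\infty$. Combining this with $\nu(\mathcal A)>0$ and the Markov property, we find $C_3$ and $c_3>0$ such that for all $k$
$$P\big(N(t)-\bar Jt\ge\delta|t|-C_3\ \text{ for all }|t|\le u_k\big)\ge c_3\,4^{-k}.$$

Suppose this event occurs when seen from each of two times $v,v'\in[0,u_k]$. Adding the two inequalities that relate $N(v)$ and $N(v')$ gives $\delta|v-v'|\le C_3$. So the set of such times has length at most $C_3/\delta$. By stationarity the probability above is at most $C_3/(\delta u_k)=O(16^{-k})$. This is a contradiction. ∎

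**Lemma 7.** As $T\to\infty$ the distribution of $\zeta_T$ converges weakly to $\nu^*$, uniformly over $T$-sparse initial states.

**Proof:** By Lemmas 2 and 6, for every $\delta$ these states are $(\delta,T)$-stable when $T$ is large. Apply Lemma 5, with any $\varepsilon$, and with $\zeta_0'$ distributed as $\nu^*$. If $\sigma<\infty$, then $\zeta_T(x)=\zeta'_T(x)$ unless, in one of the processes, the label at $x$ was already old at time $T-U/2$. By (2) this has probability at most $q_{U/2}g(x)+q_T1_{O_0}(x)$, which tends to $0$. ∎

### F. The theorem and its corollaries

To return to $\eta$ we need to know that unread labels really are independent. Consider the original process defined for all real times, together with its swaps and updates. Suppose that
$$\|p_t\eta_u(x)-\rho\|_{L^2}\le Ct^{-1/2}\quad\text{for all integers }u,\text{ all }x,\text{ and all }t\ge1.\tag{18}$$
Let $O$ be the set of sites whose labels at time $0$ have been read at some earlier time. Let $\zeta_0$ equal $\eta_0$ on $O$ and $*$ elsewhere.

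**Lemma 8.** The distribution of $\eta_0$ is that of the filling of $\zeta_0$.

**Proof:** Let $\Phi$ be a bounded function of $(\eta_0,O)$ on a finite set $A$, and let $x\notin A$. It suffices to show that
$$E\big[(\eta_0(x)-\rho)\,1\{x\notin O\}\,\Phi\big]=0.$$
Fix $\tau$ and $\ell$, and let $u\to\infty$. By transience we may count only the readings after time $-u$, with an error $o(1)$. Let $I=[-u,-u+\tau]$, and let $X$ be the position at the end of $I$ of the label that ends at $x$.

Consider the labels read during $I$, together with the labels other than that of $x$ which end in $A$ or are read during $[-u+\tau,0]$. Let $\mathcal E$ be the event that none of them comes within distance $\ell$ of $X$ during $I$.

We check that $P(\mathcal E)\to1$. For the labels ending in $A$ this follows from (A4) and (A2). The same bounds show that the labels read more than a time $v$ after $I$ contribute at most $C(\ell,\tau)\,v^{-1/2}$. For fixed $v$, the labels read earlier are at a tight distance from $0$ during $I$, while $|X|\to\infty$ in probability.

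Now condition on $\eta_{-u}$ and on all later randomness except the swaps during $I$ inside the ball of radius $\ell$ about $X$. This determines $\mathcal E$, and on $\mathcal E$ it determines $1\{x\notin O\}\Phi$. If the label of $x$ is unread and the ball misses $W$, the conditional mean of $\eta_0(x)$ is $p_\tau\eta_{-u}(X)$, up to an error that tends to $0$ as $\ell\to\infty$. Since $X$ is independent of $\eta_{-u}$, (18) bounds our expectation by $O(\tau^{-1/2})$. Let $\tau\to\infty$. ∎

**Proof of Theorem 1:** Let $\mu_\rho$ be the filling of $\nu^*$. It is stationary. A configuration is a state without any $*$, so (3) and (4) apply to it. They give
$$\|p_t\eta_u(x)-p_{t+u}\eta_0(x)\|_{L^2}\le Ct^{-1/2}\qquad(t\ge1,\ u\ge0),\tag{19}$$
where $C$ depends neither on the initial distribution nor on $\rho$.

Suppose the initial distribution has density $\rho$. Any sequence $u_n\to\infty$ has a subsequence along which the distribution of $\eta_{u_n-m}$ converges for every integer $m$. The limits define a process for all real times. By (19) it satisfies (18).

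Apply Lemma 8 at time $-T$. It shows that $\eta_{-T}$ is the filling of a random state, which by Lemma 1(a) is $T$-sparse with probability tending to one. By Lemma 7 the distribution at time $0$ is $\mu_\rho$. Hence the distribution of $\eta_t$ converges to $\mu_\rho$.

This applies to the Bernoulli measure, so by (18) $\mu_\rho$ has density $\rho$. It also applies to any stationary measure with density $\rho$, which must therefore equal $\mu_\rho$.

Conversely, suppose the distribution of $\eta_u$ converges to $\mu_\rho$. Letting $u\to\infty$ and then $t\to\infty$ in (19) shows that the initial distribution has density $\rho$. ∎

**Corollary 1.1:** For a stationary process, (19) compares $p_t\eta_0(0)$ with $p_{t+u}\eta_{-u}(0)$. Since $\|p_{t+u}-p_{t'+u}\|_{\ell^1}\to0$ as $u\to\infty$, the variables $p_t\eta_0(0)$ are Cauchy in $L^2$. By (19) again their limit is conserved in time. So it is constant for an extremal measure.

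The terms of a convex decomposition of $\mu_\rho$ into stationary measures have density $\rho$. So they equal $\mu_\rho$, which is therefore extremal. If $\rho_n\to\rho$, every limit point of the $\mu_{\rho_n}$ is stationary and satisfies (18), so it equals $\mu_\rho$. ∎

**Corollary 1.2:** The difference $\Delta N(t)-\int_0^tj(\eta_u)\,du$ is a martingale with variance $O(t)$. Cut the integral into pieces of length $n$. By Theorem 1 and the triangle inequality,
$$\limsup_{t\to\infty}\Big\|\frac{\Delta N(t)}t-J(\rho)\Big\|_{L^2}\le\Big\|\frac1n\int_0^nj(\eta_u)\,du-J(\rho)\Big\|_{L^2},$$
where on the right the process starts from $\mu_\rho$. The right side tends to $0$ as $n\to\infty$, because $\mu_\rho$ is extremal.

For the profile, take expectations in (3) under $\mu_\rho$ and let $\sigma\to\infty$. This gives
$$\mu_\rho(\eta(x)=1)=\rho+\sum_{y\in W}G(x-y)\,\mu_\rho(j_y),$$
and $G(x-y)=G(x)+O(|x|^{1-d})$. ∎

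## IV. Appendix – Estimates for the labels

Put $k_v(x)=(1+v)^{-d/2}e^{-|x|/\sqrt{1+v}}$.

**(A1)** We have
$$q_v(x,y),\ p_v(x-y)\lesssim k_v(x-y),\qquad|\nabla p_v|\lesssim(1+v)^{-1/2}k_v,\qquad|\partial_vp_v|\lesssim(1+v)^{-1}k_v.$$
The first bound holds for every symmetric nearest-neighbor walk whose rates are bounded above and below [4, 15]. The other two follow by shifting the contours in the Fourier integral for $p_v$ by $(1+v)^{-1/2}$.

**(A2)** By (A1) and the strong Markov property:

- $g(x)\lesssim\langle x\rangle^{2-d}$.
- A label that is at $y$ at a time at most $t/2$ visits $W$ during $(t,2t]$ with probability $\lesssim w_t(y)$.
- A label travels a distance $r$ at some moment within time $v$ with probability $\lesssim e^{-c'r/\sqrt{1+v}}$, for some $c'>0$.

**(A3)** Take labels at distinct sites. Consider either the event that a label visits $W$ during a given time interval, or the event that it lies in a given set at a given time. The probability that the event occurs for all the labels is at most the product of the individual probabilities. The same holds backward in time.

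This is a form of Liggett's correlation inequality [13, Ch. VIII], and has the same proof. Let $f_v(x)$ be the probability of the event for a label at $x$ at time $v$. Multiply these over the labels, freezing a factor at $1$ once its event has occurred. For independent walks the product is a martingale. For our labels, each adjacent pair $x,y$ with unfrozen factors lowers the drift by a nonnegative multiple of $(f_v(x)-f_v(y))^2$. So the product is a supermartingale.

**(A4)** Two given labels are within distance $\ell\ge1$ of each other after time $v$ with probability $\lesssim\ell^d(1+v)^{-d/2}$. To see this, cover $\mathbb Z^d$ by cubes of side $O(\ell)$, with bounded overlap, so that every such pair of sites lies in one cube. Apply (A3) to each cube, and (A1) to one of the two factors.
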